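\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\def\E{\mathbb E}\def\P{\mathbb P}\def\F{\mathbb F}\def\G{\mathbb G}
\def\cF{\mathcal F}\def\cG{\mathcal G}\def\cE{\mathcal E}
\def\cL{\mathcal L}\def\cD{\mathcal D}\def\cA{\mathcal A}
\def\fh{\mathfrak h}\def\sE{\mathsf E}\def\1{\mathbf 1}
\def\e{\varepsilon}\def\d{\delta}\def\g{\gamma}\def\a{\alpha}\def\si{\sigma}

\begin{document}
\title{\bf On Optimal Dividend and Investment Strategies\\ without Markovization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study de Finetti's dividend problem for an insurer who may invest in a stock, without borrowing or short selling. The claims form an arbitrary marked point process, subject only to a moment bound on the density of its compensator. The premium, discount and market coefficients are bounded random processes. These data are independent of the Brownian motion driving the stock, and the risk premium is positive. The problem is neither concave nor Markovian. We prove that an exactly optimal strategy exists on the given filtration, for finite and infinite horizons. All optimal strategies invest according to one feedback, every $\e$-optimal strategy is within $O(\sqrt\e)$ of that feedback, and the optimal surplus processes form a lattice. The proof combines a local time argument with a Sobolev estimate for the feedback that is preserved by conditional expectations.
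\end{abstract}

\noindent{\bf Keywords.} Optimal dividends, non-Markovian control, singular control, strong solution, local time.

\noindent{\it 2020 Mathematics Subject Classification:} 93E20, 91G05, 60H10, 35K55.

\section{Introduction}

This paper concerns the existence of optimal dividend and investment strategies when the claims need not be compound Poisson. The surplus of the insurer is
\begin{equation}\label{X}
dX_t=p_t\,dt+[r_t+(\mu_t-r_t)\g_t]X_t\,dt+\si_t\g_tX_t\,dB_t-dQ_t-dL_t,\qquad X_{0-}=x.
\end{equation}
Here $p$ is the premium rate, $r$ the interest rate, $\mu$ and $\si$ the drift and volatility of the stock, and $Q$ the aggregate claims. The insurer chooses the fraction $\g_t\in[0,1]$ held in the stock and the cumulative dividends $L$. With $\tau$ the ruin time, $c$ the discount rate and $T\le\infty$ the horizon, the aim is to maximize
\begin{equation}\label{J}
J(x;\pi)=\E\int_{[0,T]}\1_{\{t<\tau\}}D_t\,dL_t,\qquad D_t=e^{-\int_0^tc_s\,ds},\quad \pi=(\g,L).
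\end{equation}

For compound Poisson claims and no investment, Gerber \cite{Ge} found an optimal band strategy. Azcue and Muler \cite{AM} added the stock and obtained the value as a limit of values of band strategies, but not as the value of a strategy. For renewal claims a constant barrier can fail to be optimal \cite{AH}, and finding the optimal strategy was listed as an open problem in \cite{AT}. Bai, Ma and Xing \cite{BMX} made the renewal problem Markovian by adjoining the time since the last claim, and characterized the value as a viscosity solution. Bai and Ma \cite{BM} then constructed $\e$-optimal feedback strategies. Both papers bound the dividend rate. Renewal models without investment are studied in \cite{LLL,TBG}, and by Miao \cite{Mi}, who proves that a barrier depending on time and claim age is optimal for exponential claims. All these works use a finite-dimensional Markov state.

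Our purpose is to show that no such state is needed. We prove that the supremum of (\ref{J}) is attained for general claim processes and random coefficients, with no bound on the dividend rate and no smoothness of the data. Renewal, Hawkes and Cox arrivals are covered, as are claim sizes that depend on the past. We also obtain an optimal investment feedback that serves all initial capitals, and a quadratic lower bound for the cost of departing from it.

There are two obstacles. The first is regularity. Formally the optimal fraction is $1\wedge[-(\mu-r)V_x/(\si^2xV_{xx})]$ where $V_{xx}<0$, and $1$ elsewhere. But the value $V$ is now a random field. Its equation is a stochastic Hamilton--Jacobi--Bellman (HJB) equation in the sense of Peng \cite{Pe}, with controlled degenerate volatility and a gradient constraint, and we know of no regularity theory for it. The second is that ruin destroys concavity, so averages of good strategies need not be good. Compactness methods \cite{EK,HS} give controls only on an enlarged space, and a closed-loop equation with a merely continuous volatility need not be pathwise unique \cite{Ba}.

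We overcome the first obstacle by estimating only the feedback. It depends on $V_{xx}$ only where $V_{xx}$ is negative, and a suitable convex functional of this negative part does not increase under dividend payments or conditional expectations. Its dissipation under the investment equation controls the $H^1$ norm of the feedback. For the second obstacle we take minima instead of averages. The $H^1$ bound forces two nearly optimal surplus processes to have little mutual local time, and then their minimum is nearly optimal too. The local time criterion is due to Le Gall \cite{LG} and refines that of Yamada and Watanabe \cite{YW}. Exchanging a pair for its minimum and maximum is the lattice idea of Topkis \cite{To}. Iterated monotone limits were used to construct strong solutions in \cite{GP}, and in \cite{BM}.

Section 2 contains the assumptions and the main results. Section 3 studies an auxiliary equation without claims. In Section 4 we use it to approximate the problem and obtain the feedback. Section 5 constructs the optimal strategy, and Section 6 treats the closed-loop system. A stability lemma is proved in the Appendix.

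\section{Preliminaries}

Let $\G=(\cG_t)$ be a filtration satisfying the usual conditions on a complete space $(\Omega,\cF,\P)$. It carries all information other than the stock noise. Let $B$ be a Brownian motion independent of $\cG_\infty$, and let $\F=(\cF_t)$ be the augmented filtration generated by $\G$ and $B$.

\begin{assum}\label{A}
(a) The processes $p,r,\mu,\si,c$ are bounded and $\G$-predictable, with $p>0$, $r\ge0$, $c\ge0$ and $\inf\si>0$. For a constant $\theta>0$ we have $m:=\mu-r\ge\theta$.

(b) The process $Q$ is $\G$-adapted, nondecreasing and piecewise constant, with $Q_0=0$ and finitely many jumps on bounded intervals. Its jump measure has a compensator $\nu_t(z)\,dz\,dt$, and for some $\G$-progressive $\kappa$,
\[
\sup_{z>0}\nu_t(z)+\int_0^\infty\nu_t(z)\,dz\le\kappa_t,\qquad
\sup_{0\le j<T}\E\Big[\sup_{j\le t\le (j+1)\wedge T}\kappa_t^4\Big]<\infty .
\]

(c) If $T=\infty$, then $\mu_1:=\sup\mu$ is smaller than $c_0:=\inf c$.
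\end{assum}

We use the notation $\mu_1,c_0$ for finite $T$ as well.

\begin{rem}
In the Sparre Andersen model, $\nu_t(z)$ is the hazard rate at the current claim age times the claim density. So (b) holds when both are bounded. With a bounded claim density and $T<\infty$, it also holds for Hawkes processes with a bounded kernel, and for Cox processes, observed or not, whose intensity has a supremum in $L^4$. Part (a) allows regime switching, experience rating, stochastic interest rates and stochastic volatility.
\end{rem}

{\bf The control problem.} A strategy $\pi=(\g,L)$ consists of an $\F$-predictable $\g$ with values in $[0,1]$ and an $\F$-adapted, nondecreasing, right-continuous $L$ with $L_{0-}=0$. Let $\tau=\inf\{t:X_{t-}<\Delta Q_t\}$. The strategy is \emph{admissible} if $X\ge0$ on $[0,\tau)$ and, when $T<\infty$, the remaining surplus is paid out at $T$. After ruin we put $X=-1$. Write $A_t=\g_tX_t\1_{\{t<\tau\}}$ for the amount invested and $V(x)=\sup_\pi J(x;\pi)$. We call $\pi$ \emph{$\e$-optimal} if $J(x;\pi)\ge V(x)-\e$.

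Let $\cA$ be the set of $\G$-predictable random fields $\a(t,x)$, absolutely continuous in $x$, with $0\le\a(t,x)\le x$ and
\[
\|\a\|^2:=\E\int_0^Te^{-t}H_t\,dt<\infty,\qquad H_t:=\int_0^\infty e^{-x}|\a_x(t,x)|^2\,dx.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{hol}
|\a(t,x)-\a(t,x')|^2\le e^RH_t\,|x-x'|,\qquad 0\le x,x'\le R.
\end{equation}
With $0/0=0$, the deviation of $\pi$ from $\a$ is
\[
\Gamma(\pi;\a)=\E\int_0^{\tau\wedge T}D_t\,\frac{(A_t-\a(t,X_t))^2}{X_t}\,dt .
\]

{\bf Main results.} Assumption \ref{A} is in force throughout.

\begin{thm}\label{T1}
There is $\a^*\in\cA$ such that, for every $x\ge0$ and every admissible $\pi$,
\begin{equation}\label{gap}
V(x)-J(x;\pi)\ge\frac\theta4\,\Gamma(\pi;\a^*).
\end{equation}
\end{thm}

\begin{thm}\label{T2}
Let $x\ge0$.

(i) An optimal strategy exists. Moreover, there are numbers $\eta_k>0$ with the following property. If $\pi^k$ is $\eta_k$-optimal for every $k$, then $\liminf_kX^k$ is, $dt\times d\P$-a.e., the surplus of an optimal strategy.

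(ii) Every optimal strategy satisfies $A_t=\a^*(t,X_t)$ a.e.\ before ruin. Given its dividend process $L$, its surplus is the pathwise unique solution, up to ruin, of
\begin{equation}\label{loop}
dX_t=[p_t+r_tX_t+m_t\a^*(t,X_t)]\,dt+\si_t\a^*(t,X_t)\,dB_t-dQ_t-dL_t,\qquad X_{0-}=x.
\end{equation}

(iii) If $X$ and $X'$ are optimal surplus processes for $x\le x'$, then $X\wedge X'$ is optimal for $x$ and $X\vee X'$ is optimal for $x'$. There are a least and a greatest optimal surplus process, and both are pathwise nondecreasing in $x$.

(iv) The least optimal surplus depends on the past of the stock only through the current surplus. That is, for $s\le t$, $X_t$ is measurable with respect to the completion of
\[
\si(X_s)\vee\cG_t\vee\si(B_u-B_s:s\le u\le t).
\]
\end{thm}

\begin{rem}
The model of \cite{AM} with a bounded claim density satisfies Assumption \ref{A}. The introduction of that paper states that there is no optimal strategy. Theorem \ref{T2} shows that the supremum is attained; replacing $L_t$ by $L_{t-}$ passes to their left-continuous convention. We make no claim about the geometry of the dividend region, and we do not claim that the optimal dividend process is unique.
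\end{rem}

{\bf Basic estimates.} Write $dR^\g=(r+m\g)\,dt+\si\g\,dB$. Let $\bar X\ge X$ solve (\ref{X}) with $Q=L=0$. On bounded intervals, $\sup\bar X$ has moments of all orders, uniformly in $\g$. Since $B$ is a Brownian motion given $\cG_\infty$, we also have $\E[\bar X_t|\cG_\infty]\le(x+Ct)e^{\mu_1t}$. A claim of size $z$ lowers $X^+$ by $z\wedge X_{t-}$. Integrating $DX^+$ by parts therefore gives
\begin{equation}\label{h}
J(x;\pi)=x+\E\int_0^{\tau\wedge T}D_th_t(X_t,A_t)\,dt,
\end{equation}
where
\[
h_t(x,a)=p_t+(r_t-c_t)x+m_ta-\int_0^\infty(z\wedge x)\nu_t(z)\,dz.
\]
The dividends do not appear in (\ref{h}). We have $|h_t(X_t,A_t)|\le C(1+\kappa_t)(1+\bar X_t)$. For any stopping time $S$ and any finite $t\le T$,
\begin{equation}\label{tail}
\E\int_{S\wedge T}^TD_s(1+\kappa_s)(1+\bar X_s)\,ds\le C_t\,\P(S<t)^{1/2}+e(t),
\end{equation}
uniformly in $\g$, where $e(t)\to0$ as $t\uparrow T$, and $e(T)=0$ if $T<\infty$.

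To \emph{close} a strategy at $S$ means to pay the whole surplus at $S$, and all premiums afterwards. Since $h_t(0,0)=p_t>0$, the closed strategy earns at least $x+\E\int_0^{S\wedge\tau\wedge T}Dh\,dt$.

For $R\ge1$ let $S_R=\inf\{t:\kappa_t>R\}$. The \emph{truncated model} has horizon $T\wedge R$ and claim process $Q_{\cdot\wedge S_R}$. In it $\kappa$ may be taken bounded by $R$. Denote its value by $V^R$. Closing the strategies of either model at $S_R\wedge R$ and using (\ref{tail}), we get
\begin{equation}\label{VR}
V^R(x)\to V(x)\qquad\text{as }R\to\infty .
\end{equation}

{\bf Plans.} Suppose that $T<\infty$ and $\kappa\le R$. A \emph{plan} from $x$ is a process $Y\ge0$ that vanishes from a stopping time $\tau$ on, and on $[0,\tau)$ satisfies
\[
dY=p\,dt+Y\,dR^\g-dQ-dL+dK+\xi^1dt+\xi^2dB,\qquad Y_{0-}=x .
\]
Here $\g$ and $L$ are as before, $\xi^1,\xi^2$ are progressive error terms, and the capital injection $K$ is adapted, nondecreasing, and continuous except at $0$. Put $I(Y)=x+\E\int_0^{\tau\wedge T}D_th_t(Y_t,\g_tY_t)\,dt$.

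Given a grid $t_k=k\d$, $0\le k\le n$, with $n\d=T$ and $\d\le1$, and given an investment fraction $\tilde\g$, the \emph{tracking strategy} $\tilde\pi$ uses $\tilde\g$ and pays dividends only at grid times. At each $t_k<T$ it pays the excess of its surplus $\tilde X$ over $Y_{t_k}$. A related coupling is used in \cite{Mi}.

\begin{lem}\label{track}
Let
\[
\e=\E K_T+\d(1+x)+\Big(\E\int_0^{\tau\wedge T}\big(|\xi^1|+|\xi^2|+Y|\tilde\g-\g|\big)^4dt\Big)^{1/4}.
\]
With $C$ depending only on $T$, $R$ and the bounds in Assumption \ref{A}(a),
\[
J(x;\tilde\pi)\ge I(Y)-C\e,\qquad
\P(\tilde\tau<\tau\wedge T)+\E\int_0^{\tilde\tau\wedge T}|\tilde X_t-Y_t|\,dt\le C\e .
\]
In particular, $I(Y)\le V(x)+C\,\E K_T$ when $\xi^1=\xi^2=0$.
\end{lem}

The proof is in the Appendix.

\section{An Auxiliary Equation}

In this section $\d\le1$, and $p,r,m,\si$ are constants in the ranges allowed by Assumption \ref{A}(a). Let $f,g$ be smooth nondecreasing functions on $[0,\infty)$ with bounded first and second derivatives, and with $g'\ge1/2$. Define
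\begin{equation}\label{v}
v(t,x)=\sup_\g\E\Big[g(X_\d)+\int_t^\d f(X_s)\,ds\Big],\qquad dX=p\,ds+X\,dR^\g,\quad X_t=x,
\end{equation}
where $\g$ is adapted to $B$. With $u=v_x$ and $q=xv_{xx}$, the HJB equation is
\begin{equation}\label{hjb}
v_t+(p+rx)u+x\,\fh(u,q)+f=0,\qquad \fh(u,q)=\max_{0\le\g\le1}\big[m\g u+\tfrac12\si^2\g^2q\big].
\end{equation}
For $u>0$ the maximizer is unique:
\[
\hat\g(u,q)=\frac{mu}{\max\{mu,-\si^2q\}} .
\]
It is locally Lipschitz, and $\fh_u=m\hat\g$, $\fh_q=\frac12\si^2\hat\g^2$. Furthermore,
\begin{equation}\label{conc}
\fh(u,q)-m\g u-\tfrac12\si^2\g^2q\ge\tfrac12mu\,(\g-\hat\g)^2,\qquad 0\le\g\le1.
\end{equation}
Indeed, if $\hat\g<1$ the left side equals $mu(\g-\hat\g)^2/(2\hat\g)$. If $\hat\g=1$ it equals $(1-\g)[mu+\frac12\si^2q(1+\g)]$, and $\si^2q\ge-mu$.

We use the following interior estimate; see \cite[Theorem 1.1]{Wa}, \cite[Chapter 6]{Kr} and \cite[Chapter XIV]{Li}. Consider a uniformly parabolic Bellman equation whose coefficients are bounded and Lipschitz, uniformly in the control. Then a continuous viscosity solution is locally of class $C^{1+\beta/2,2+\beta}$ for some $\beta\in(0,1)$. This holds up to the terminal line when the terminal datum is smooth.

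\begin{lem}\label{reg}
On $[0,\d]\times(0,\infty)$ we have $v\in C^{1,2}$, $v_{xx}$ is bounded below, and
\begin{equation}\label{lip}
\tfrac12\le v_x\le e^{\mu_1\d}\big(\|g'\|_\infty+\d\|f'\|_\infty\big).
\end{equation}
For $t<\d$ also $v_x\in C^{1,2}$. Put $\a(t,x)=x\,\hat\g(u(t,x),q(t,x))$. For every control $\g$ and every $X_0=x\ge0$,
\begin{equation}\label{gap1}
\E\Big[g(X_\d)+\int_0^\d f(X_s)\,ds\Big]+\frac\theta4\,\E\int_0^\d\frac{(\g_sX_s-\a(s,X_s))^2}{X_s}\,ds\le v(0,x).
\end{equation}
\end{lem}

\begin{proof}
For fixed $\g$ we have $X_s=\cE_s(x+\int_t^sp\,\cE_l^{-1}dl)$, where $\cE$ is the stochastic exponential of $R^\g$ started at $t$. This is affine in $x$, with $1\le\E\cE_s\le e^{\mu_1\d}$ and $\E\cE_s^2\le C$. So each payoff in (\ref{v}) satisfies (\ref{lip}), and has second derivative at least $-C_1$, where $C_1$ depends on $f''$ and $g''$. The supremum inherits (\ref{lip}) in the sense of difference quotients, and $v+C_1x^2/2$ is convex in $x$. We also use (\ref{v}) for slightly negative $t$, so that $t=0$ is an interior time.

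By dynamic programming, $v$ is a continuous viscosity solution of (\ref{hjb}); see \cite[Chapter V]{FS}. A test function $\varphi$ touching $v$ from above has $\varphi_x\ge1/2$ and $\varphi_{xx}\ge-C_1$. Its maximizer is thus at least $1\wedge m/(2\si^2C_1x)$. Hence on each bounded $x$-interval $v$ also solves the equation with $\g$ restricted to some $[\g_0,1]$, $\g_0>0$. The supersolution property is unaffected by this restriction. The restricted equation is locally uniformly parabolic in $x>0$, so $v$ is locally $C^{1+\beta/2,2+\beta}$.

Since $\fh$ has a locally Lipschitz gradient, the difference quotients of $v$ in $x$ solve linear uniformly parabolic equations with uniformly H\"older coefficients. The interior Schauder estimates give $v_x\in C^{1,2}$. Finally $X_s>0$ for $s>0$, and (\ref{gap1}) follows from It\^o's formula, (\ref{conc}) and localization.
\end{proof}

We now prove the key estimate. Its constants do not involve $f''$ or $g''$. Let $q_0=\theta/(2\sup\si^2)$, the supremum being that of Assumption \ref{A}(a). Define
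\[
\Phi(q)=|q|-q_0-q_0\log(|q|/q_0)\quad\text{for }q<-q_0,\qquad \Phi(q)=0\quad\text{otherwise},
\]
and let $\chi=\Phi'$. Then $\Phi$ is convex and nonincreasing, $-1\le\chi\le0$, and $0\le\Phi\le q\chi$. For $q<-q_0$ we have $\chi'(q)=q_0/q^2$. For $w\in C^2(0,\infty)$ put
\[
\sE(w)=\int_0^\infty e^{-x}\Phi(xw''(x))\,dx.
\]

\begin{prop}\label{energy}
Let $\cL=\sup v_x+\|f'\|_\infty$. There are $c_1,C>0$, depending only on the bounds in Assumption \ref{A}(a), such that
\[
\sE(v(0,\cdot))+c_1\int_0^\d\!\!\int_0^\infty e^{-x}\a_x^2\,dx\,dt\le e^{-2\d}\sE(g)+C\d\cL^2 .
\]
\end{prop}

\begin{proof}
Use the variable $y=\log x$, so that $q=u_y$. Integrals below are over $y\in\mathbb R$. Differentiating (\ref{hjb}) in $x$ gives
\begin{equation}\label{ueq}
u_t+\tfrac12\si^2\hat\g^2q_y+bq+e=0,\qquad b=pe^{-y}+r,\quad e=ru+\fh+m\hat\g q+f'.
\end{equation}
On the set $\{q<-q_0\}$ we have $\hat\g|q|=\min\{|q|,mu/\si^2\}\in[q_0,C\cL]$. Consequently, on this set,
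\begin{equation}\label{S}
\chi'/\hat\g^2\le C,\qquad \hat\g^2/\chi'\le C\cL^2,\qquad |e|\le C\cL .
\end{equation}
Off this set, $\chi(q)$ and its $y$-derivative vanish a.e. Since $v_{xx}$ is bounded below, $\chi(q)=0$ for all small $x$.

For $N\ge1$ let $\vartheta=(1-x/N)^+$, and define the weights
\[
\zeta=xe^{-x}\vartheta^4,\qquad w=(1+x)xe^{-x}\vartheta^3.
\]
Uniformly in $N$,
\[
\zeta+|\zeta_y|+(b\zeta_y)^-\le Cw,\qquad \int\big(w+|w_y|+w^2/\zeta\big)\le C .
\]
Put $\cD=\int\zeta\hat\g^2\chi'(q)q_y^2$. The function $\zeta\chi(q)$ is Lipschitz with compact support. Mollifying in $y$ justifies the identity
\[
\frac d{dt}\int\zeta\Phi(q)=-\int u_t\,(\zeta\chi)_y=\int\big(\tfrac12\si^2\hat\g^2q_y+e\big)\big(\zeta\chi'q_y+\zeta_y\chi\big)+\int bq\,(\zeta\chi)_y .
\]
By (\ref{S}) and the Cauchy--Schwarz inequality, the first integral on the right is at least $\frac12\si^2\cD-C\cL(1+\sqrt\cD)$. For the second, note that $q\chi'q_y=(q\chi-\Phi)_y$ and $b_y\le0$. Hence
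\[
\int bq\,(\zeta\chi)_y=\int b\zeta_y\Phi-\int b_y\zeta\,(q\chi-\Phi)\ge-C\int w\Phi .
\]
One more integration by parts, with (\ref{S}), gives
\[
\int w\Phi\le\int w\chi\,u_y=-\int u\,(w_y\chi+w\chi'q_y)\le C\cL(1+\sqrt\cD).
\]
As $\zeta\le w$ and $\cL\ge1/2$, these bounds combine to
\[
\frac d{dt}\int\zeta\Phi(q)\ge2\int\zeta\Phi(q)+\tfrac14\si^2\cD-C\cL^2 .
\]

It remains to relate $\cD$ to $\a_x=\hat\g+\hat\g_y$. Where $\hat\g=1$ we have $\hat\g_y=0$ a.e. Where $\hat\g<1$ we have $q<-q_0$ and $\hat\g_y=-m/\si^2-\hat\g q_y/q$. Thus $\int\zeta\a_x^2\le C+C\cD$. Multiply the differential inequality by $e^{-2t}$, integrate over $[0,\d]$, and let $N\uparrow\infty$. Since $xe^{-x}dy=e^{-x}dx$, the result follows by monotone convergence.
\end{proof}

\section{Approximation and the Optimal Feedback}

Until the last step of this section we work in a truncated model. We write $T$ for its horizon and $V$ for its value, and $\kappa\le R$. A constant is called \emph{structural} if it depends only on the bounds in Assumption \ref{A} for the original problem, and on the original horizon if that is finite. Structural constants do not depend on $R$ or on the mesh $\d$.

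{\bf The scheme.} Let $t_k=k\d$ with $n\d=T$, and write $\E_k=\E[\,\cdot\,|\cG_{t_k}]$. The \emph{frozen model} is obtained by replacing $p,r,\mu,\si$ on $(t_k,t_{k+1}]$ by their averages over the preceding step. On the first step we use their initial values. The frozen coefficients converge to the true ones in every $L^l(dt\times d\P)$, $l<\infty$, as $\d\to0$. The claims and the discount factor are unchanged.

Let $d_k=D_{t_{k+1}}/D_{t_k}$. Let $N^0_k$ be the event that there is no claim in $(t_k,t_{k+1}]$. Let $N^1_k$ be the event that there is exactly one, and call its size $U$. Fix a smooth probability density $\rho$ supported in $(0,\d^2)$.

Set $W_n(x)=x$. Given $W_{k+1}$, define
\begin{align*}
g_k(x)&=\int\E_k\big[d_kW_{k+1}(x+s)\1_{N^0_k}\big]\rho(s)\,ds,\\
f_k(x)&=\frac1\d\int\E_k\big[d_kW_{k+1}(x+s-U)\1_{\{U\le x+s\}}\1_{N^1_k}\big]\rho(s)\,ds .
\end{align*}
Let $v_k$ be the function (\ref{v}) on $[t_k,t_{k+1}]$, with these data and the frozen coefficients. Put
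\begin{equation}\label{W}
W_k(x)=x+\max_{0\le z\le x}\,[v_k(t_k,z)-z].
\end{equation}
Conditional expectations of random functions are taken with respect to regular conditional distributions. The value (\ref{v}) is continuous in its data, so $v_k$ and $W_k$ are $\cG_{t_k}$-measurable.

Since $W_{k+1}'\ge1$, we have $g_k'\ge e^{-C\d}(1-R\d)\ge1/2$ for small $\d$. The Lipschitz bounds in the next proof show, inductively, that Section 3 applies at every step. Let $\a^\d$ be the feedback of $v_k$ on $(t_k,t_{k+1}]$, and let $\cL_k=\sup\partial_xv_k+\|f_k'\|_\infty$.

\begin{lem}\label{bounds}
There are structural constants $C_0,C$ such that
\[
0\le W_k(x)\le C_0(1+x),\qquad \sum_k\d e^{-t_k}\E\cL_k^2\le C.
\]
Also, $\cL_k$ is bounded by a constant that depends on $R$ but not on $k$ or $\d$.
\end{lem}

\begin{proof}
Put $\lambda=\mu_1-c_0$. If $W_{k+1}(x)\le a+a'x$ with $a'\ge1$, then
\[
W_k(x)\le e^{-c_0\d}a+C\d a'+\max\{1,e^{\lambda\d}a'\}\,x .
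\]
This gives the first bound. It is uniform in the horizon when $\lambda<0$.

Let $M_n=1$ and $M_k=\max\{1,e^{\mu_1\d}(\|g_k'\|_\infty+\d\|f_k'\|_\infty)\}$. By (\ref{lip}), $M_k$ bounds both $\partial_xv_k$ and $W_k'$. Put $\bar\kappa_k=\d^{-1}\E_k\int_{t_k}^{t_{k+1}}\kappa_s\,ds$. The conditional probability of a claim in the step with size in $(x,x']$ is at most $\d\bar\kappa_k(x'-x)$. Therefore
\begin{equation}\label{fg}
\|g_k'\|_\infty\le e^{-c_0\d}\E_k[M_{k+1}\1_{N_k^0}],\qquad
\d\|f_k'\|_\infty\le e^{-c_0\d}\big(\E_k[M_{k+1}\1_{N_k^1}]+C_0\d\bar\kappa_k\big).
\end{equation}
So $M_k\le\max\{1,e^{\lambda\d}(\E_kM_{k+1}+C_0\d\bar\kappa_k)\}$. Iteration gives
\[
M_k\le C+C\,\E_k\int_{t_k}^Te^{\lambda(s-t_k)}\kappa_s\,ds .
\]
With $\kappa\le R$, this and (\ref{fg}) prove the last assertion.

Now consider the indices $k$ with $t_k\in[j,j+1)$. Let $M^*$ be the largest of the corresponding $M_k$ and $M_{k+1}$, let $\kappa^*$ be the largest $\bar\kappa_k$, and let $N^*$ be the number of claims in these steps. By Assumption \ref{A}(b), Doob's inequality and the Burkholder--Davis--Gundy inequality, all three have structurally bounded $L^4$ norms. By the conditional Cauchy--Schwarz inequality,
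\[
\sum_k\d\,\E\big(\d^{-1}\E_k[M_{k+1}\1_{N_k^1}]\big)^2\le\E\sum_k\bar\kappa_kM_{k+1}^2\1_{N^1_k}\le\E[\kappa^*(M^*)^2N^*]\le C .
\]
With (\ref{fg}) this bounds $\sum_k\d\,\E\cL_k^2$ over these indices. Multiply by $e^{-j}$ and sum over $j$.
\end{proof}

\begin{lem}\label{H1}
$\|\a^\d\|$ is bounded by a structural constant.
\end{lem}

\begin{proof}
Put $w_k=v_k(t_k,\cdot)$ and $w_n(x)=x$. We first show that the dividend step (\ref{W}) creates no concavity:
\begin{equation}\label{nocon}
W_k''\ge-(w_k'')^-\qquad\text{as distributions on }(0,\infty).
\end{equation}
Almost everywhere $W_k'=1+F$, where $F=(w_k'-1)\1_{\{W_k=w_k\}}\ge0$. We must show that $F(x')-F(x)\ge-\int_x^{x'}(w_k'')^-$ for $x<x'$. This is clear if $F(x)=0$. Otherwise $W_k=w_k$ from $x$ up to the next zero $x''$ of $w_k'-1$. If $x'\le x''$, the increment of $F$ is $\int_x^{x'}w_k''$. If $x'>x''$, it is at least $-F(x)=\int_x^{x''}w_k''$. This proves (\ref{nocon}).

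Since $0\le d_k\1_{N_k^0}\le1$, it follows that
\[
xg_k''(x)\ge-\int\E_k\big[\big((x+s)\,w_{k+1}''(x+s)\big)^-\big]\rho(s)\,ds .
\]
As $\Phi$ is convex and nonincreasing, Jensen's inequality gives $\sE(g_k)\le e^{\d^2}\E_k\sE(w_{k+1})$. By Proposition \ref{energy},
\[
e^{-t_k}\E\,\sE(w_k)+c_1e^{-t_k}\E\int_{t_k}^{t_{k+1}}\!\!\int_0^\infty e^{-x}|\a^\d_x|^2\,dx\,dt
\le e^{-t_{k+1}}\E\,\sE(w_{k+1})+C\d e^{-t_k}\E\cL_k^2 .
\]
Sum over $k$, and use $\sE(w_n)=0$ and Lemma \ref{bounds}.
\end{proof}

{\bf Convergence.} A \emph{grid strategy} in the frozen model pays dividends only at grid times. On $(t_k,t_{k+1}]$ its fraction $\g_t$ depends only on $\cF_{t_k}$ and on the path of $B$ up to $t$. On that interval, let $X^\circ$ be the solution started from $X_{t_k}$ with the same $\g$ and with no claims. Write $J^\d$ for the payoff in the frozen model.

\begin{lem}\label{grid}
There is a constant $C$, depending on $R$ but not on $\d$, such that every grid strategy satisfies
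\[
J^\d(x;\pi)+\frac\theta4\,\E\sum_k\1_{\{t_k<\tau\}}D_{t_k}\int_{t_k}^{t_{k+1}}\frac{(\g_tX_t^\circ-\a^\d(t,X^\circ_t))^2}{X_t^\circ}\,dt\le\E W_0(x)+C\sqrt\d\,(1+x)^2 .
\]
Moreover, some grid strategy satisfies $J^\d(x;\pi)\ge\E W_0(x)-C\sqrt\d\,(1+x)^2$.
\end{lem}

\begin{proof}
Work on $\{t_k<\tau\}$, put $z=X_{t_k}$, and write $X^{\rm pre}$ for the surplus at $t_{k+1}$ before the dividend. We claim that
\begin{equation}\label{step}
\E\big[d_kW_{k+1}(X^{\rm pre})\1_{\{t_{k+1}<\tau\}}\big|\cF_{t_k}\big]
=\E\Big[g_k(X^\circ_{t_{k+1}})+\int_{t_k}^{t_{k+1}}f_k(X_s^\circ)\,ds\Big|\cF_{t_k}\Big]+O\big(\d^{3/2}(1+z)^2\big).
\end{equation}
Let $\cE$ be the stochastic exponential of $R^\g$, and put
\[
\Delta=\sup_s|X_s^\circ-z|+z\sup_s|\cE_{t_{k+1}}/\cE_s-1|,
\]
with suprema over the step. Then $\E[\Delta^2|\cF_{t_k}]\le C\d(1+z)^2$. Condition on $\cG_{t_k}\vee\si(B)$. This fixes $X^\circ$ and $\Delta$. By independence, it does not change the conditional law of $(d_k,W_{k+1},Q)$ given $\cG_{t_k}$.

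The event $N_k^0$ contributes $g_k(X^\circ_{t_{k+1}})+O(\d^2)$. Two or more claims have conditional probability at most $R^2\d^2$, and contribute $O(\d^2(1+z+\Delta))$.

On $N_k^1$, with the claim at time $s$, survival means $U\le X_s^\circ$, and then $X^{\rm pre}=X^\circ_{t_{k+1}}-U\cE_{t_{k+1}}/\cE_s$. Compare the payoff with $W_{k+1}(z-U)\1_{\{U\le z\}}$. If $U\le z\wedge X_s^\circ$, the two differ by at most $C\Delta$. If $U$ lies between $z$ and $X_s^\circ$, they differ by at most $C(1+z+\Delta)$, and this event has conditional probability at most $2R\d\Delta$. So $N_k^1$ contributes $\d f_k(z)+O(\d^2+\d\Delta(1+z+\Delta))$. Finally $|f_k(X_s^\circ)-f_k(z)|\le C\Delta$. This proves (\ref{step}).

By (\ref{W}), the dividend at $t_k$ plus $v_k(t_k,X_{t_k})$ is at most $W_k$ evaluated at the surplus before that dividend. Combine this with (\ref{gap1}) and (\ref{step}), and sum over $k$. This gives the first assertion.

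For the second, pay down at $t_k$ to the smallest maximizer in (\ref{W}). Then use the first $\d^2$-optimal control for $v_k(t_k,X_{t_k})$ in a fixed countable $L^2$-dense family of Brownian controls. These choices are measurable, and the same summation applies.
\end{proof}

We also need a compactness remark. Let $(\a^i)$ be bounded in $\cA$. The norm is Hilbertian, because $\a^i(t,0)=0$. By Mazur's lemma, suitable convex combinations of the tails of the sequence converge in norm to some $\a\in\cA$. Along a subsequence they converge at every $x$, for a.e.\ $(t,\omega)$. Let $\Gamma_S$ denote $\Gamma$ with the integral stopped at a stopping time $S$. By convexity and Fatou's lemma,
\begin{equation}\label{mazur}
\Gamma_S(\pi;\a)\le\limsup_i\Gamma_S(\pi;\a^i)\qquad\text{for all }x,\ \pi,\ S.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Step 1: the truncated model.} A strategy in the frozen model is a plan in the true model, with $K=0$, and conversely. The error terms $\xi^1,\xi^2$ are bounded by $C(1+Y)$ times the differences of the coefficients. They tend to zero in $L^4$ as $\d\to0$, uniformly over strategies. So does the difference between the two versions of $h$. Apply Lemma \ref{track}, with $\tilde\g=\g$, to the strategy in the second part of Lemma \ref{grid}. This gives
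\[
\limsup_{\d\to0}\E W_0(x)\le V(x).
\]

Now fix an admissible $\pi$. On $(t_k,t_{k+1}]$ let $\tilde\g$ be the average of $\g$ over the preceding step, and let $\tilde\g=0$ on the first step. Then $\tilde\g\to\g$ in every $L^l$, $l<\infty$. The tracking strategy $\tilde\pi$ of $X^+$ in the frozen model is a grid strategy. By Lemma \ref{track},
\[
\liminf_{\d\to0}J^\d(x;\tilde\pi)\ge J(x;\pi),\qquad \P(\tilde\tau<\tau\wedge T)\to0,
\]
and $\tilde X\to X$ in measure on $[0,\tau\wedge T)$.

The process $\tilde X^\circ$ differs from $\tilde X$ only after a claim in the current step, so it also converges to $X$ in measure. By (\ref{hol}) and Lemma \ref{H1}, $\a^\d(t,\tilde X_t^\circ)-\a^\d(t,X_t)\to0$ in measure. The integrands in Lemma \ref{grid} and in $\Gamma$ are bounded by $\tilde X^\circ$ and $X$ respectively, so they are uniformly integrable. Lemma \ref{grid} therefore yields
\[
J(x;\pi)+\frac\theta4\limsup_{\d\to0}\Gamma(\pi;\a^\d)\le V(x).
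\]
The fields $\a^\d$ depend on neither $x$ nor $\pi$. By (\ref{mazur}), inequality (\ref{gap}) holds in the truncated model for some feedback $\a^R$ of structurally bounded norm.

\emph{Step 2: removing the truncation.} Return to the original model, and extend $\a^R$ by $\a^R(t,x)=x$ for $t>R$. Close a given $\pi$ at $S_R\wedge R$ and apply Step 1. By (\ref{tail}) and (\ref{VR}), for each fixed $R_0$,
\[
J(x;\pi)+\frac\theta4\limsup_{R\to\infty}\Gamma_{S_{R_0}\wedge R_0}(\pi;\a^R)\le V(x).
\]
Apply (\ref{mazur}) to a sequence $R\to\infty$ to obtain $\a^*$, and then let $R_0\to\infty$.
\end{proof}

\section{Construction of the Optimal Strategy}

Let $\pi,\pi'$ be admissible for $x\le x'$, and put $Z=X-X'$ on $[0,\tau\wedge\tau')$. The claims cancel in $Z$. Denote by $\Lambda^\ell$ the local time of $Z$ at level $\ell$. We use the Meyer--Tanaka formula, the occupation formula, and the right continuity of $\Lambda^\ell$ in $\ell$; see \cite[Section IV.7]{Pr}. These apply because the jumps of $Z$ are summable.

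By the Meyer--Tanaka formula, $X\wedge X'$ is the surplus of an admissible strategy $\pi\wedge\pi'$ for $x$. It invests $A$ on $\{Z\le0\}$ and $A'$ on $\{Z>0\}$, and it is ruined at $\tau\wedge\tau'$. The term $\frac12\Lambda^0$ is paid as an extra dividend. The maximum $X\vee X'$ need not be admissible, because it requires $\frac12\Lambda^0$ as a capital injection.

Let $A^\vee=A+A'-A^{\pi\wedge\pi'}$ be the amount invested by the maximum, and define
\[
I^\vee=x'+\E\int_0^{(\tau\vee\tau')\wedge T}D_th_t(X_t\vee X'_t,A^\vee_t)\,dt .
\]
By (\ref{h}),
\begin{equation}\label{mod}
J(x;\pi\wedge\pi')+I^\vee=J(x;\pi)+J(x';\pi').
\end{equation}

\begin{prop}\label{lattice}
For $x\le x'$ there is a function $\varpi$ with $\varpi(0+)=0$ such that the following holds. If $\pi$ and $\pi'$ are $\e$-optimal for $x$ and $x'$, then $\pi\wedge\pi'$ is $\varpi(\e)$-optimal for $x$.
\end{prop}

\begin{proof}
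Let $0<\e<1$ and $R>x'+1$. Let $S$ be the minimum of $S_R$, $R$, $T$ and the first time at which $X\vee X'$ exceeds $R$. Before $S\wedge\tau\wedge\tau'$, inequality (\ref{hol}) for $\a^*$ gives
\[
(A-A')^2\le3(A-\a^*(t,X))^2+3(A'-\a^*(t,X'))^2+3e^RH_t|Z| .
\]
By Theorem \ref{T1}, the first two terms have expected time integral at most $C_R\e$. Hence
\begin{equation}\label{yw}
\E\int_0^{S\wedge\tau\wedge\tau'}\frac{(A_t-A'_t)^2}{|Z_t|+\e}\,dt\le C_R,
\end{equation}
with $C_R$ independent of $\e,\pi,\pi'$. Stop the local times at $S\wedge\tau\wedge\tau'$. By the occupation formula, $\int\E\Lambda^\ell\,d\ell/(|\ell|+\e)\le C_R$. So some level $\ell\in(0,\sqrt\e)$ satisfies
\begin{equation}\label{level}
\E\Lambda^\ell\le C_R/\log(1+\e^{-1/2}).
\end{equation}

Let $Y=X\vee(X'+\ell)$, where $X'+\ell$ is replaced by $-1$ after $\tau'$. Set $Y=0$ from $S\wedge(\tau\vee\tau')$ on. By the Meyer--Tanaka formula, $Y$ is a plan from $x'$ in the truncated model, with $\xi^1=\xi^2=0$ and $K_T\le\ell+\frac12\Lambda^\ell$. The interest on $\ell$ and all downward jumps in excess of the claims count as dividends. Lemma \ref{track} gives
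\[
I(Y)\le V^R(x')+C_R(\ell+\E\Lambda^\ell).
\]

While the plan is running, $|Y-X\vee X'|\le\ell$. The amount it invests differs from $A^\vee$ only when both companies are solvent and $0<Z\le\ell$. By (\ref{yw}) and the Cauchy--Schwarz inequality,
\[
\E\int_0^{S\wedge\tau\wedge\tau'}|A-A'|\1_{\{0<Z\le\ell\}}\,dt\le C_R\sqrt{\ell+\e}.
\]
By (\ref{tail}), the part of $I^\vee$ after $S$ tends to zero as $R\to\infty$, uniformly in $\pi,\pi'$. With (\ref{VR}) and (\ref{level}) we obtain
\[
I^\vee\le V(x')+e_R+C_R\big(\e^{1/4}+1/\log(1+\e^{-1/2})\big),
\]
where $e_R\to0$ as $R\to\infty$ and $e_R$ does not depend on $\e,\pi,\pi'$. Insert this in (\ref{mod}) and take the infimum over $R$.
\end{proof}

\begin{lem}\label{closure}
Let $\pi^i$ be admissible for $x$, and suppose that $X^i$ is monotone in $i$. Then there is an admissible $\pi$ with $J(x;\pi)\ge\liminf_iJ(x;\pi^i)$. If the sequence is decreasing, or if $J(x;\pi^i)\to V(x)$, then the surplus of $\pi$ equals $\lim_iX^i$ a.e.
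\end{lem}

\begin{proof}
The ruin times are monotone, and their finite values are claim times. So they converge to a stopping time $\tau$, and on each bounded interval they are eventually constant. Let $\hat X=\lim X^i$.

The processes $A^i$ are bounded in $L^2(e^{-Nt}dt\times d\P)$ for large $N$. By Mazur's lemma, convex combinations of the tails converge there to a predictable $A$ with $0\le A\le\hat X^+$ a.e. Along a subsequence, the corresponding stochastic integrals converge locally uniformly a.s. Put
\[
M_t=x+\int_0^t(p+r\hat X^++mA)\,ds+\int_0^t\si A\,dB-Q_t .
\]
For $t<\tau$, the variable $M_t-\hat X_t$ is the limit of the same convex combinations of the $L^i_t$. It is therefore nonnegative and nondecreasing in $t$. Let $L$ be its right-continuous version and $X=M-L$. Then $X\ge0$ on $[0,\tau)$ and $X=\hat X$ a.e. Moreover $X$ solves (\ref{X}) with $\g=(A/X_-)\wedge1$, where $0/0=0$.

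The function $h$ is continuous in $x$ and affine in $a$. By uniform integrability and (\ref{tail}),
\[
x+\E\int_0^{\tau\wedge T}D_th_t(X_t,A_t)\,dt\ge\liminf_iJ(x;\pi^i).
\]
If the claim at $\tau$ does not ruin $X$, close the strategy at $\tau$. This gives $\pi$.

For a decreasing sequence this case does not occur, since $X_{\tau-}\le X^i_{\tau-}<\Delta Q_\tau$ for large $i$. If $J(x;\pi^i)\to V(x)$, it has probability zero on $\{\tau<T\}$. Otherwise the premiums collected after $\tau$ would give $J(x;\pi)>V(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
Take $\varpi$ from Proposition \ref{lattice} with $x'=x$. Choose $\eta_0=1$ and $\eta_k\downarrow0$ with $\varpi(\eta_k)\le\eta_{k-1}$. Let $\pi^k$ be $\eta_k$-optimal for each $k\ge1$.

We claim that $\pi^k\wedge\dots\wedge\pi^l$ is $\eta_{k-1}$-optimal for all $1\le k\le l$. This is clear for $k=l$. If it holds for $k+1$, then both $\pi^k$ and $\pi^{k+1}\wedge\dots\wedge\pi^l$ are $\eta_k$-optimal. Their minimum is then $\eta_{k-1}$-optimal by Proposition \ref{lattice}. The claim follows by downward induction on $k$.

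Let $l\to\infty$. By Lemma \ref{closure}, $\inf_{l\ge k}X^l$ is a.e.\ the surplus of an $\eta_{k-1}$-optimal strategy. These surplus processes increase with $k$, first a.e.\ and then everywhere by right continuity. A second application of Lemma \ref{closure} gives an optimal strategy whose surplus is $\liminf_kX^k$ a.e.
\end{proof}

\section{Strong Well-posedness of the Closed-loop System}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
For an optimal $\pi$, Theorem \ref{T1} gives $\Gamma(\pi;\a^*)=0$. So $X$ solves (\ref{loop}).

Let $X'$ be another adapted solution with the same $L$, nonnegative until its ruin. Up to the first of the two ruin times, $Z=X-X'$ is continuous. By (\ref{hol}), $\int\1_{\{Z\ne0\}}d\langle Z\rangle/|Z|$ is finite on compact intervals. The occupation formula and right continuity in the level give $\Lambda^0=0$, as in \cite{LG}.

On a bounded interval, pass to the equivalent measure under which $B+\int(m/\si)\,dt$ is a Brownian motion. Under it, Tanaka's formula shows that $e^{-\int r\,dt}|Z|$ is a nonnegative local martingale started at $0$. Hence $Z=0$.
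\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(iii)]
Let $\pi,\pi'$ be optimal. Then $\pi\wedge\pi'$ is optimal by Proposition \ref{lattice}. Estimate (\ref{yw}) holds for every $\e>0$, so the stopped local times satisfy $\int\Lambda^\ell\,d\ell/|\ell|<\infty$ a.s. By right continuity in $\ell$, and since $R$ is arbitrary, $\Lambda^0=0$. Thus $X\vee X'$ needs no injection and is admissible for $x'$. By (\ref{mod}) its payoff is $V(x')$.

Take optimal strategies along which $\E\int_0^Te^{-t}\arctan X_t\,dt$ tends to its infimum over all optimal strategies. Their successive minima are optimal and decreasing. By Lemma \ref{closure} the infimum is attained, at some $X$. For any optimal $X'$, the process $X\wedge X'$ is optimal too, so it must equal $X$. Thus $X$ is the least optimal surplus. Successive maxima give the greatest in the same way.

If $X$ and $X'$ are the least optimal processes for $x\le x'$, then $X\wedge X'$ is optimal for $x$, whence $X\le X'$. For the greatest ones, use $X\vee X'$.
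\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(iv)]
Write the least optimal strategy as a nonanticipating measurable functional $\pi(\omega,B)$, which is $\G$-adapted for each fixed path of $B$. Adjoin a uniform random variable $\Upsilon$ independent of $\cF_\infty$. Use it to draw a path on $[0,s]$ from the conditional law of $(B_u)_{u\le s}$ given $\cG_s\vee\si(X_s)$. Continue this path after $s$ with the increments of $B$, and call the result $\tilde B$.

Since $B$ is independent of $\cG_\infty$, the conditional law just used is also the one given $\cG_\infty\vee\si(X_s)$. Hence $\tilde B$ is a Brownian motion independent of $\cG_\infty$. The surplus $\tilde X$ of $\pi(\omega,\tilde B)$ satisfies $\tilde X_s=X_s$. Given $\cG_\infty$, the pair $(\tilde X,\tilde A)$ has the same law as $(X,A)$.

Follow $\pi(\omega,B)$ up to time $s$ and $\pi(\omega,\tilde B)$ afterwards. Because (\ref{h}) is an integral over time, this randomized strategy has payoff $V(x)$. For a.e.\ value of $\Upsilon$ it is an admissible strategy, and so for a.e.\ value it is optimal. Minimality of $X$ gives $\tilde X_t\ge X_t$ for $t\ge s$. The two variables have the same law, so they are equal. Integrating out $\Upsilon$ in $X_t=\tilde X_t$ shows that $X_t$ has the stated measurability.
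\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{track}]
Assume $\e<\infty$. Extend $L$ by counting as dividends whatever remains of $Y$ at $\tau$, and the premiums after $\tau$. Stop $K,\xi^1,\xi^2$ at $\tau$. Taking expectations in the equation for $Y$ and using Gronwall's lemma gives $\E L_T\le C(1+x+\e)$.

Let $\cE$ be the stochastic exponential of $R^{\tilde\g}$. The suprema of $\cE$ and $1/\cE$ have moments of all orders, and $\E[\cE_t/\cE_S|\cF_S]\le C$ for stopping times $S\le t$. Define
\[
d\Theta=Y\,d(R^{\tilde\g}-R^\g)-\xi^1dt-\xi^2dB,\qquad
\Theta^*=2\sup_{t\le T}\Big|\int_0^t\cE^{-1}\big(d\Theta-d\langle\Theta,R^{\tilde\g}\rangle\big)\Big| .
\]
The Burkholder--Davis--Gundy and H\"older inequalities give $\|\Theta^*\|_{L^2}\le C\e$.

Put $Z=\tilde X-Y$. Before $\tilde\tau$,
\[
dZ=Z\,dR^{\tilde\g}+dL-dK-d\tilde L+d\Theta,
\]
apart from downward jumps at claims occurring at or after $\tau$. From $\tau$ on, $Z=\tilde X\ge0$. We have $Z\le0$ at each grid time $t_k<T$, and $Z=0$ whenever $\tilde\pi$ has just paid there. Apply variation of constants from the last payment time, or from $0-$ if there is none, and then from the last grid time. For $t\in[t_k,t_{k+1})$ with $t<\tilde\tau$ this gives
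\[
Z_t^-\le\cE_t\Big(\Theta^*+\int_{[0,t]}\cE^{-1}dK\Big),\qquad
Z_t^+\le\cE_t\Big(\Theta^*+\int_{(t_k,t]}\cE^{-1}dL\Big).
\]
Taking expectations and integrating in $t$,
\[
\E\int_0^{\tilde\tau\wedge T}|Z_t|\,dt\le C\big(\|\Theta^*\|_{L^2}+\E K_T+\d\,\E L_T\big)\le C\e .
\]

On $\{\tilde\tau<\tau\wedge T\}$, the claim at $\tilde\tau$ lies in $(\tilde X_{\tilde\tau-},Y_{\tilde\tau-}]$, and $Y_{\tilde\tau}\le Z^-_{\tilde\tau-}$. The two bounds on $\nu$ in Assumption \ref{A}(b) therefore give
\[
\E\big[(1+Y_{\tilde\tau})\1_{\{\tilde\tau<\tau\wedge T\}}\big]\le 2R\,\E\int_0^{\tilde\tau\wedge T}Z_t^-\,dt\le C\e .
\]
For $\tilde\tau\le t<\tau$, variation of constants also gives
\[
Y_t\le\cE_t\Big(\frac{Y_{\tilde\tau}}{\cE_{\tilde\tau}}+\int_{\tilde\tau}^t\cE^{-1}(p\,ds+dK)+\Theta^*\Big).
\]
Hence $\E\int_0^T\1_{\{\tilde\tau\le t<\tau\}}(1+Y_t)\,dt\le C\e$.

The function $h$ is Lipschitz in $(x,a)$, and $-Cx\le h_t(x,a)\le C(1+x)$ for $0\le a\le x$. Compare formula (\ref{h}) for $\tilde\pi$ with $I(Y)$. Use the Lipschitz bound on $[0,\tilde\tau\wedge\tau)$, the lower bound on $[\tau,\tilde\tau)$, and the upper bound on $[\tilde\tau,\tau)$. This yields $J(x;\tilde\pi)\ge I(Y)-C\e$. For the last assertion, take $\tilde\g=\g$ and let $\d\to0$.
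\end{proof}

\end{document}
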